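# Sharp threshold resolvent expansions for one-dimensional discrete Schrödinger operators with non-local interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Jensen expanded the resolvent of a discrete Schrödinger operator with a non-local interaction at a threshold, first on $\mathbb Z$ and later on graphs with finitely many rays. For each of their four threshold types we determine the optimal order of the expansion and the optimal spatial weight, under a weaker hypothesis on the interaction. In particular, their general expansion, which requires decay exponent $\beta\ge N+6$ and weight $N+4$, holds with $\beta\ge N+4$ and weight $N+2$, and neither number can be lowered.

We also settle their expectation about the spectrum for $\beta\ge1$. There is no singular continuous spectrum, but eigenvalues can accumulate at a threshold. The exact exponent excluding accumulation is $\beta=3/2$.

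## 1. Introduction

### 1.1 Setting

Let $X=\mathbb N\times\{1,\dots,d\}$, where $\mathbb N=\{1,2,\dots\}$, and write $|x|=n$ for $x=(n,\alpha)$. We also regard functions on $X$ as $\mathbb C^d$-valued sequences. Put
$$(H_0u)(n)=2u(n)-u(n+1)-u(n-1),\qquad u(0):=0 .$$
The spaces $L_a$ and $Y_a$ of functions, and $\mathcal B^{a,b}=\mathcal B(L_a,Y_b)$ of kernels, have the norms
$$\|f\|_{L_a}=\sum_x|x|^a|f(x)|,\qquad \|u\|_{Y_a}=\sup_x\frac{|u(x)|}{|x|^{a}},\qquad \|G\|_{\mathcal B^{a,b}}=\sup_{x,y}\frac{|G(x,y)|}{|x|^b|y|^a}.$$
Write $\mathcal B^s=\mathcal B^{s,s}$ and $r_+=\max\{r,0\}$. Pairings are antilinear in the first entry.

For $\beta\ge1$, let $\mathcal V_\beta$ be the class of Hermitian matrices $V(x,y)$ with
$$\|V\|_\beta:=\sup\{|\langle f,Vg\rangle|:\ f,g\text{ finitely supported},\ \|f\|_{Y_\beta}\le1,\ \|g\|_{Y_0}\le 1\}<\infty .$$
Thus $V$ is only required to map $\ell^\infty$ to $L_\beta$. We study
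$$H=H_0+V,\qquad R(\kappa)=(H+\kappa^2)^{-1},\qquad \kappa\in\Omega=\{\operatorname{Re}\kappa>0,\ |\kappa|<\kappa_0\},$$
where $\kappa_0\le 1$ is sufficiently small.

This setting includes $\mathbb Z$ (take $d=2$), the half-line, matrix-valued potentials, and every finite graph with $d$ rays attached. For the last case, label the finite part as an initial segment of the first ray. In each case the Laplacian differs from $H_0$ by a finitely supported matrix, which we absorb into $V$. With $(Ju)(n)=(-1)^nu(n)$ we have $4-JHJ=H_0-JVJ$, so results at the threshold $0$ transfer to the threshold $4$.

Every bounded solution of $H\psi=0$ has a limit $\psi(\infty)\in\mathbb C^d$ (Section 2). Put
$$\mathcal E=\{\psi\in Y_0:H\psi=0\},\qquad E=\{\psi\in\mathcal E:\psi(\infty)=0\}.$$
For $\beta>1$ these are the spaces used in [1, 3]. As there, the threshold is

- *regular* if $\mathcal E=0$;
- of the *first kind* if $\mathcal E\ne E=0$;
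- of the *second kind* if $\mathcal E=E\neq0$;
- of the *third kind* if $\mathcal E\ne E\ne0$.

### 1.2 Known results

Ito and Jensen treated $\mathbb Z$ in [1], the half-line in [2], and graphs with rays in [3], using the scheme of Jensen and Nenciu [4]. They assume $V=vUv^*$, where $v$ maps a Hilbert space boundedly into $L_\beta$ and $U$ is a self-adjoint unitary. Then $V$ maps $Y_\beta$ to $L_\beta$, which is stronger than $V\in\mathcal V_\beta$. For a multiplicative potential, their hypothesis requires $\sum|x|^{2\beta}|V(x)|<\infty$, while ours is $\sum|x|^{\beta}|V(x)|<\infty$.

To my knowledge, the best expansions for non-local $V$ are those of [1, §5] and [3, §3]. For integer $\beta$ they give a remainder $O(\kappa^r)$ in $\mathcal B^s$ as follows.

| type | hypothesis | order $r$ | weight $s$ |
|---|---|---|---|
| regular | $\beta\ge2$ | $\beta-1$ | $r+1$ |
| first kind | $\beta\ge3$ | $\beta-3$ | $r+2$ |
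| second or third kind | $\beta\ge4$ | $\beta-5$ | $r+3$ |

The arXiv version of [3] prints $\mathcal B^{\beta-2}$ in the regular case. This is evidently a misprint for the $\mathcal B^\beta$ of [1], since Theorem B(ii) below rules it out. In the degenerate subcase $V\mathbf 1=0$, $\mathcal E=\mathbb C\mathbf 1$ on $\mathbb Z$, the paper [1] obtains the values of the first row. We do not improve that special statement.

Remark 1.2 of [1] states that for $\beta\ge2$ one has $\sigma_{\rm sc}(H)=\emptyset$ and $\sigma_{\rm ac}(H)=[0,4]$, and that the eigenvalues have finite multiplicity and no accumulation point. It adds: "We expect that these results hold under the weaker assumption $\beta\ge1$."

For multiplicative potentials, Jost solutions give low-order threshold asymptotics and spectral results under one or two moments. See [5] in the continuum and [6, 7, 8] on the lattice. These methods rely on locality. In Friedrichs models, Iakovlev [9] constructed rank-one Lipschitz perturbations whose eigenvalues accumulate at a singular point of the symbol. So the possibility of accumulation is known in that setting; our contribution on this point is the exact decay exponent.

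### 1.3 New results

Define an order $\rho(\beta)$ and a weight $s(r)$ as follows.

| type | hypothesis | order $\rho(\beta)$ | weight $s(r)$ |
|---|---|---|---|
| regular | $\beta\ge1$ | $\beta$ | $\max\{0,\ r,\ (r+1)/2\}$ |
| first kind | $\beta\ge1$ | $\beta-2$ | $(r+1)_+$ |
| second kind | $\beta\ge3/2$ | $\min\{\beta-2,\ 2\beta-5\}$ | $\max\{0,\ r,\ (r+1)/2\}$ |
| third kind | $\beta\ge3/2$ | $\min\{\beta-3,\ 2\beta-5\}$ | $(r+1)_+$ |

**Theorem A (expansion).** *Let $V\in\mathcal V_\beta$, with real $\beta$ as in the table. Then $R(\kappa)$ exists for $\kappa\in\Omega$. For every real $r\in[-2,\rho(\beta)]$,*
$$R(\kappa)=\sum_{j\in\mathbb Z,\ -2\le j\le r}\kappa^jG_j+O(|\kappa|^r)\quad\text{in }\mathcal B^{s(r)},\qquad G_j\in\mathcal B^{s(j)} .$$
*The remainder is $o(|\kappa|^r)$ entrywise, and hence in $\mathcal B^s$ for every $s>s(r)$.*

*The coefficient $G_{-2}$ is the orthogonal projection onto $E\subset\ell^2$. If $\rho(\beta)\ge-1$, then $G_{-1}=\sum_i|\psi_i\rangle\langle\psi_i|$, where the $\psi_i\in\mathcal E$ are orthogonal to $E$, represent a basis of $\mathcal E/E$, and have orthonormal limits $\psi_i(\infty)$.*

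Compared with the first table, this gains $1,1,3,2$ orders in the four cases. For a given order $r\ge1$ it also lowers the weight by $1,1,3,2$. Taking $r=N+1$ gives the sharp form of [1, Theorem 1.3].

**Corollary.** *Let $N\ge-2$ be an integer and $V\in\mathcal V_{N+4}$. Whatever the threshold type,*
$$R(\kappa)=\sum_{j=-2}^N\kappa^jG_j+O(|\kappa|^{N+1})\quad\text{in }\mathcal B^{N+2}.$$

Say that a function has an *$O(\kappa^r)$-expansion* if it equals a Laurent polynomial plus $O(\kappa^r)$ as $\kappa\downarrow0$. All examples below are self-adjoint operators of finite rank with range in $L_\beta$. They therefore also satisfy the stronger hypothesis of [1, 3].

**Theorem B (optimality).** *Fix $d\ge1$ and one of the four types.*

*(i) Let $\beta$ be as in the table and $r>\rho(\beta)$. There is a finite-rank $V$ of that type, with range in $L_\beta$, for which some entry $R(\kappa;x,y)$ has no $O(\kappa^r)$-expansion.*

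*(ii) There is a finitely supported $V$ of that type for which $R$ has no $O(\kappa^r)$-expansion in $\mathcal B^s$ whenever $0\le s<s(r)$.*

*(iii) For the second and third kinds, let $1\le\beta<\gamma<3/2$. There is a finite-rank $V$ of that type, with range in $L_\beta$, such that $R(\kappa;x,x)\sim c\kappa^{1-2\gamma}$ for some $x$ and some $c>0$. Thus even the leading singularity need not be an integer power.*

**Theorem C (spectrum).** *Let $V\in\mathcal V_\beta$ with $\beta\ge1$.*

*(i) We have $\sigma_{\rm sc}(H)=\emptyset$ and $\sigma_{\rm ac}(H)=[0,4]$. The eigenvalues have finite multiplicity and can accumulate only at $0$ and $4$.*

*(ii) If $\beta\ge3/2$, then $H$ has finitely many eigenvalues.*

*(iii) Let $\omega:\mathbb Z\to[1,\infty)$ tend to infinity as $|n|\to\infty$. There are $c>0$ and $\phi\in\bigcap_{a<3/2}L_a(\mathbb Z)$ with*
$$\sum_n(1+|n|)^{3/2}\,\omega(n)^{-1}|\phi(n)|<\infty$$
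*such that $-\Delta-c|\phi\rangle\langle\phi|$ on $\ell^2(\mathbb Z)$ has a sequence of eigenvalues in $(0,4)$ converging to $0$.*

**Method.** The Dirichlet reference operator is taken from [3]. In the regular case we expand the resolvent equation without factorizing $V$, using a different weight for each coefficient. In the exceptional cases, a finitely supported perturbation makes the threshold regular; compare [10] for this point of view. One Schur complement then replaces the iteration of [4]. The sharp orders come from exact identities that extract powers of $\kappa$ before any estimate is made.

## 2. Preliminaries

### 2.1 The interaction

Let $\chi_N$ be the indicator of $\{|x|\le N\}$, and put $V_N=\chi_NV\chi_N$.

**Lemma 1.** *Let $V\in\mathcal V_\beta$ and $0\le b\le\beta$.*

*(a) $V$ maps $Y_b$ to $L_{\beta-b}$ with norm at most $\|V\|_\beta$.*

*(b) $\|V-V_N\|_\beta\to0$.*

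*(c) $\langle Vu,v\rangle=\langle u,Vv\rangle$ for $u\in Y_b$ and $v\in Y_{\beta-b}$. If $u_k$ is bounded in $Y_b$ and tends to $0$ entrywise, then $Vu_k\to0$ in $L_{\beta-b}$.*

*Proof.* Let $f,g$ be finitely supported and bounded by $1$. The function
$$z\mapsto\sum_{x,y}\overline{f(x)}\,|x|^{\beta-z}V(x,y)|y|^zg(y)$$
is bounded by $\|V\|_\beta$ on $\operatorname{Re}z=0$. Since $V$ is Hermitian, the same holds on $\operatorname{Re}z=\beta$. The three-lines theorem gives (a) on finitely supported functions. The rows of $V$ lie in $L_\beta$, so (a) follows in general by truncation.

Pitt's theorem [11] says that every bounded operator $c_0\to\ell^1$ is compact. Apply it to the matrices $|x|^\beta V(x,y)$ and $V(x,y)|y|^\beta$, which are adjoints of each other. Since $\chi_N\to I$ uniformly on compact subsets of $\ell^1$, we obtain (b). Part (c) is clear for $V_N$, and follows for $V$ from (a) and (b). ∎

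In particular, $V$ is compact on $\ell^2$ and $\sigma_{\rm ess}(H)=[0,4]$.

### 2.2 Taylor classes

Let $\mathcal Z$ be $Y_b$, $\mathcal B^{a,b}$, or a space of matrices of fixed finite size. For $r\in\mathbb R$, write $F\in\mathcal T^r(\mathcal Z)$ if
$$F(\kappa)=\sum_{0\le j\le r}\kappa^jF_j+F^{[r]}(\kappa),\qquad F_j\in\mathcal Z,\qquad\|F^{[r]}(\kappa)\|_{\mathcal Z}\le C|\kappa|^r$$
on $\Omega$, and each entry of $F^{[r]}$ is $o(|\kappa|^r)$. The sum is empty for $r<0$. We use four elementary rules.

1. $\mathcal T^r\subset\mathcal T^{r'}$ for $r'\le r$, and $\kappa\mathcal T^r\subset\mathcal T^{r+1}$.
2. For products involving finite sums, including outer products $Y_b\times Y_b\to\mathcal B^b$, we have $\mathcal T^r\cdot\mathcal T^{r_+}\subset\mathcal T^r$. If $r,r'<0$, then $\mathcal T^r\cdot\mathcal T^{r'}\subset\mathcal T^{r+r'}$.
3. If $r\ge0$ and a finite square matrix $F\in\mathcal T^r$ has $F_0$ invertible, then $F^{-1}\in\mathcal T^r$ after shrinking $\kappa_0$.
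4. If $F\in\mathcal T^r(\mathcal B^{a,b})$, $f\in L_a$ and $f'\in L_b$, then $Ff\in\mathcal T^r(Y_b)$ and $\langle f',Ff\rangle\in\mathcal T^r(\mathbb C)$. This follows by dominated convergence.

Call a triple $(r,a,b)$ *admissible* if
$$a\ge r_+,\qquad b\ge r_+,\qquad a+b\ge r+1 .$$

**Lemma 2.** *The free resolvent $R_0(\kappa)=(H_0+\kappa^2)^{-1}$ lies in $\mathcal T^r(\mathcal B^{a,b})$ for every admissible triple. Its coefficients $\Gamma_j$ begin with $\Gamma_0(n,m)=(n\wedge m)I_d$ and $\Gamma_1(n,m)=-nmI_d$.*

*Proof.* Let $\zeta=\exp(-2\operatorname{arsinh}(\kappa/2))=1-\kappa+O(\kappa^2)$. Then $|\zeta|<1$ on $\Omega$, and $R_0$ has kernel $gI_d$ with
$$g(\kappa;n,m)=\frac{\zeta^{|n-m|}-\zeta^{n+m}}{\zeta^{-1}-\zeta}=\sum_{j=0}^{(n\wedge m)-1}\zeta^{|n-m|+1+2j}.\tag{1}$$
This gives $\Gamma_0$ and $\Gamma_1$, and the bounds
$$|g|\le\min\{n\wedge m,\ C/|\kappa|\},\qquad|\partial_\kappa^kg|\le C_k(n\wedge m)(n\vee m)^k .$$
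For $r\ge0$ and $k=\lfloor r\rfloor$, Taylor's formula yields
$$|g^{[r]}|\le C(n\wedge m)\min_{l\in\{k,k+1\}}\big(|\kappa|(n\vee m)\big)^l\le C|\kappa|^r(n\wedge m)(n\vee m)^r .$$
Admissibility gives $(n\wedge m)(n\vee m)^r\le n^bm^a$, which bounds the remainder and the coefficients. For $r<0$, use $|g|\le C|\kappa|^r(n\wedge m)^{(1+r)_+}\le C|\kappa|^rn^bm^a$. The entrywise condition holds because each entry is analytic at $0$. ∎

### 2.3 Bounded solutions

The solutions of $H_0u=0$ are $u(n)=nc$ with $c\in\mathbb C^d$. Hence, for $f\in L_1$, the unique bounded solution of $H_0u=f$ is
$$(\Gamma_0f)(n)=\sum_mmf(m)-\sum_m(m-n)_+f(m).\tag{2}$$
It converges to $\sum_m mf(m)$ as $n\to\infty$. In particular, $\mathcal E$ is the kernel of $I+\Gamma_0V$ in $Y_0$.

If $u,u'$ are bounded and $Hu,Hu'\in L_1$, then $u=\Gamma_0H_0u$ and $u'=\Gamma_0H_0u'$. The symmetry of $\Gamma_0$ and $V$ gives
$$\langle u',Hu\rangle=\langle Hu',u\rangle.\tag{3}$$

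For $y=(m,\alpha)$, let $t_y$ equal $(m-n)_+$ on the ray $\alpha$ and vanish on the other rays. Then
$$H_0t_y=m\delta_{(1,\alpha)}-\delta_y,\quad\|t_y\|_{Y_0}\le m,\quad\|t_y\|_{\ell^2}\le m^{3/2},\quad\|t_y\|_{L_a}\le C_am^{a+2}\ \ (a>-1).\tag{4}$$
By (2), each $\psi\in E$ has the representation
$$\psi=\sum_y(V\psi)(y)\,t_y,\qquad V\psi\in L_\beta.\tag{5}$$
Thus $E\subset L_{\beta-2}$ for $\beta>1$. For $\beta\ge3/2$ the series converges in $\ell^2$, so $E$ is the $\ell^2$-kernel of $H$.

## 3. The regular case

**Proposition 3.** *Let $V\in\mathcal V_\beta$ with $\beta\ge1$. Then $\dim\mathcal E<\infty$.*

*If $\mathcal E=0$, then $R(\kappa)$ exists on $\Omega$, and $R\in\mathcal T^r(\mathcal B^{a,b})$ for every admissible triple with $r\le\beta$. Moreover, for $f,f'\in L_1$, the function $G_0f$ is the unique bounded solution of $Hu=f$, and*
$$\langle f',G_1f\rangle=-\big\langle(G_0f')(\infty),(G_0f)(\infty)\big\rangle_{\mathbb C^d}.\tag{6}$$

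*Proof.* **Step 1: uniform invertibility.** Put $K(\kappa)=R_0(\kappa)V$ for $\kappa\in\Omega\cup\{0\}$, with $R_0(0)=\Gamma_0$. Let $0\le b\le\beta$. Since $|g|\le n\wedge m\le n^bm^{\beta-b}$, Lemma 1 gives
$$\|R_0(\kappa)W\|_{Y_b\to Y_b}\le\|W\|_\beta\qquad(W\in\mathcal V_\beta).\tag{7}$$
Fix $N$ so that $W=V-V_N$ has $\|W\|_\beta\le1/2$. Suppose that $u\in Y_\beta$ and $v=(I+K)u\in Y_b$. Then
$$u=(I+R_0W)^{-1}(v-R_0V_Nu),$$
and the Neumann series converges on both $Y_b$ and $Y_\beta$. Hence $u\in Y_b$, and uniformly in $\kappa$,
$$\|u\|_{Y_b}\le2\|v\|_{Y_b}+C\|u\|_{Y_\beta}.\tag{8}$$

Taking $v=0$ and $b=0$ shows that the kernel of $I+K(0)$ in $Y_\beta$ is $\mathcal E$. By (7) and Lemma 1(b), $K(0)$ is compact on $Y_\beta$. So $\dim\mathcal E<\infty$.

Also $K(\kappa)\to K(0)$ in operator norm on $Y_\beta$. For finitely supported $V$ this follows from Lemma 2 with the triple $(1,1,1)$, and the general case follows from (7).

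Now assume $\mathcal E=0$. By the Fredholm alternative, $(I+K(\kappa))^{-1}$ is uniformly bounded on $Y_\beta$ for small $\kappa$. By (8), it is uniformly bounded on each $Y_b$ with $0\le b\le\beta$.

An $\ell^2$-eigenfunction with eigenvalue $-\kappa^2$ would lie in the kernel of $I+K(\kappa)$. Since $-\kappa^2\notin\sigma_{\rm ess}(H)$, the resolvent exists, and
$$R=(I+K)^{-1}R_0 .$$

**Step 2: expansion.** Decreasing $a$ or $b$ strengthens the claim. We may therefore assume $a=b=r$ if $r\ge1$, and $a,b\le1$ if $r<1$.

For $r<0$, the norm bound follows from Step 1 and Lemma 2, and the entrywise condition follows from the case $r=0$. So let $r\ge0$ and $f\in L_a$. Define recursively
$$u_0=(I+K(0))^{-1}\Gamma_0f,\qquad f_0=f-Vu_0,$$
$$u_j=(I+K(0))^{-1}\sum_{i<j}\Gamma_{j-i}f_i,\qquad f_j=-Vu_j\qquad(1\le j\le r).$$
We claim that
$$\|u_j\|_{Y_b}+\|f_j\|_{L_{a-j}}\le C\|f\|_{L_a}.\tag{9}$$
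If $r<1$, then $u_0\in Y_{1-a}\subset Y_b$ and $Vu_0\in L_{\beta-1+a}\subset L_a$, as required.

If $r\ge1$, then $u_0\in Y_0$ and $f_0\in L_r$. For $i<j\le r$, the triple $(j-i,r-i,j)$ is admissible. Inductively, $u_j\in Y_j$ and $f_j\in L_{\beta-j}\subset L_{r-j}$. All the maps involved are bounded, so (9) holds.

The definitions say that $u_j=\sum_{i\le j}\Gamma_{j-i}f_i$. Therefore the error $e=Rf-\sum_{j\le r}\kappa^ju_j$ satisfies
$$(I+K)e=\sum_{i\le r}\kappa^iR_0f_i-\sum_{j\le r}\kappa^ju_j=\sum_{i\le r}\kappa^iR_0^{[r-i]}f_i=:v .$$
Each triple $(r-i,a-i,b)$ is admissible. By Lemma 2 and (9), $\|v\|_{Y_b}\le C|\kappa|^r\|f\|_{L_a}$, and $v=o(|\kappa|^r)$ entrywise. Step 1 gives the same norm bound for $e$.

Finally, $e=v-(I+K)^{-1}R_0Vv$, and $\|Vv\|_{L_{\beta-b}}=o(|\kappa|^r)$ by Lemma 1(c). So $e=o(|\kappa|^r)$ entrywise. This proves the expansion, with $G_jf=u_j$.

**Step 3: the first coefficients.** Take $r=a=b=1$. Since $u_0=\Gamma_0f_0$, we have $Hu_0=f$ and $u_0(\infty)=\sum_m mf_0(m)$. Uniqueness holds because $\mathcal E=0$.

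Let $f_0'$ be associated with $f'$ in the same way. Then $f'=f_0'+V\Gamma_0f_0'$, so
$$\langle f',u_1\rangle=\langle f_0',(I+\Gamma_0V)u_1\rangle=\langle f_0',\Gamma_1f_0\rangle .$$
The first equality uses Lemma 1(c) and Fubini's theorem, with $f_0'\in L_1$ and $Vu_1\in L_0$. Since $\Gamma_1(n,m)=-nmI_d$, this is (6). ∎

Taking $a=b=s(r)$ proves Theorem A in the regular case.

## 4. The exceptional cases

Assume $\mathcal E\ne0$, and assume $\beta\ge3/2$ if $E\ne0$.

### 4.1 Reduction to a regular operator

Choose a basis $\Psi=(\Psi_1,\Psi_2)$ of $\mathcal E$, written as a row of functions, such that:

- $\Psi_2$ is an $\ell^2$-orthonormal basis of $E$;
- the limits $\Psi_1(\infty)$ are orthonormal in $\mathbb C^d$;
- if $\beta\ge2$, then $\Psi_1^*\Psi_2=0$.

The last condition can be arranged because $E\subset\ell^1$ for $\beta\ge2$. Either block may be empty, in which case the corresponding terms below are omitted.

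Choose finitely supported functions $w=(w_1,w_2)$ with $w^*\Psi=I$, and put
$$\widetilde H=H+ww^* .$$
Then $\widetilde H\Psi=w$. If $u$ is bounded and $\widetilde Hu=0$, then (3) for $\widetilde H$ gives $w^*u=\Psi^*\widetilde Hu=0$. Hence $Hu=0$, and $u=\Psi w^*u=0$.

So $\widetilde H$ is regular. Proposition 3 applies to its resolvent $\widetilde R$, whose coefficients we call $\widetilde G_j$. In particular, $\widetilde G_0w=\Psi$.

Put $\tau=\min\{\beta-2,\ 2\beta-5\}$. Note that $\tau\ge-2$ when $\beta\ge 3/2$.

**Lemma 4.** *Let $\beta\ge3/2$ and $\psi,\psi'\in E$.*

*(a) $\widetilde R\psi\in\mathcal T^r(Y_b)$ if $r\le\beta-2$ and $b\ge\max\{r_+,\ r+3-\beta\}$.*

*(b) $\langle\psi',\widetilde R\psi\rangle\in\mathcal T^\tau(\mathbb C)$.*

*Proof.* For $\beta\ge2$, use $E\subset L_{\beta-2}$ and the admissible triples $(r,\beta-2,b)$ and $(\tau,\beta-2,\beta-2)$.

Now let $3/2\le\beta<2$. For $m=|y|$ and $0\le b\le1$, we bound $\widetilde Rt_y$ in two ways. First, the triple $(0,1-b,b)$ and (4) give
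$$\|\widetilde Rt_y\|_{Y_b}\le Cm^{3-b}.$$
Second, $\|\widetilde Ht_y\|_{L_1}\le Cm$ by (4), and
$$\kappa^2\widetilde Rt_y=(\widetilde G_0-\widetilde R)\widetilde Ht_y .$$
The triple $(b,1,b)$ therefore gives $\|\widetilde Rt_y\|_{Y_b}\le Cm|\kappa|^{b-2}$. Taking geometric means,
$$\|\widetilde Rt_y\|_{Y_b}\le Cm^{3-b+r}|\kappa|^r\qquad(b-2\le r\le0).\tag{10}$$

For (a), we may decrease $b$ so that $b\le1$, and then increase $r$ to $b+\beta-3\in[b-2,0)$. The right side of (10) becomes $Cm^\beta|\kappa|^r$, which can be summed in (5). Each individual term is $O(1)=o(|\kappa|^r)$, so dominated convergence proves (a).

For (b), take $b=0$ and $r=\tau=2\beta-5\in[-2,-1)$. If $l=|x|\le m=|y|$, then (4) and (10) give
$$|\langle t_x,\widetilde Rt_y\rangle|\le Cl^2m^{2\beta-2}|\kappa|^\tau\le Cl^\beta m^\beta|\kappa|^\tau .$$
The last bound also holds for $l>m$, since $\widetilde R(\kappa)^*=\widetilde R(\bar\kappa)$. Sum using (5) and apply dominated convergence again. ∎

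### 4.2 An exact formula

Write $F^\sharp(\kappa)=F(\bar\kappa)^*$. Put
$$U=(U_1,U_2)=\widetilde Rw,\qquad D=I-w^*\widetilde Rw .$$
Whenever $D$ is invertible, $R$ exists and the finite-rank resolvent formula gives
$$R=\widetilde R+UD^{-1}U^\sharp.\tag{11}$$

Since $w_2=\widetilde H\Psi_2$ in $\ell^2$,
$$U_2=\Psi_2-\kappa^2\widetilde R\Psi_2.\tag{12}$$
Use (12) once in the off-diagonal blocks of $D$ and twice in the lower diagonal block. This gives
$$D=\begin{pmatrix}\kappa A&\kappa^2B\\ \kappa^2B^\sharp&\kappa^2M\end{pmatrix},$$
where
$$A=\frac{I-w_1^*\widetilde Rw_1}{\kappa},\qquad B=w_1^*\widetilde R\Psi_2,\qquad M=I-\kappa^2\Psi_2^*\widetilde R\Psi_2 .$$

Proposition 3 and Lemma 4 give the following facts.

- $A\in\mathcal T^{\beta-1}$, and $A_0=\Psi_1(\infty)^*\Psi_1(\infty)=I$ by (6).
- $B\in\mathcal T^{\beta-2}$. If $\beta\ge2$, then $B_0=(\widetilde G_0w_1)^*\Psi_2=0$. In all cases $B=o(|\kappa|^{-1/2})$.
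- $M,M^{-1}\in\mathcal T^{\tau+2}$, with constant term $I$ and no linear term.
- $U\in\mathcal T^q(Y_q)$ for $0\le q\le\beta$, with constant term $\Psi$. Here we use the triple $(q,q+1,q)$.

Consequently the Schur complement $S=A-\kappa BM^{-1}B^\sharp$ tends to $I$, and $D$ is invertible for small $\kappa\in\Omega$. With $Q=U_1-U_2M^{-1}B^\sharp$, block inversion in (11) yields
$$R=\widetilde R+\kappa^{-2}\,U_2M^{-1}U_2^\sharp+\kappa^{-1}\,QS^{-1}Q^\sharp.\tag{13}$$

### 4.3 Proof of Theorem A

Let $-2\le r\le\rho(\beta)$. Put
$$b=\max\{0,\ r,\ (r+1)/2\},\qquad q=(r+1)_+ ,$$
so that $b\le q$. We treat the three terms of (13) in turn.

*First term.* By Proposition 3, $\widetilde R\in\mathcal T^r(\mathcal B^b)$.

*Second term.* This occurs only for the second and third kinds, where $r\le\tau$. The inequality $r\le2\beta-5$ is equivalent to $r+3-\beta\le(r+1)/2$. So Lemma 4(a) applies with our $b$, and (12) gives $U_2\in\mathcal T^{r+2}(Y_b)$. Therefore
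$$U_2M^{-1}U_2^\sharp\in\mathcal T^{r+2}(\mathcal B^b).$$
Its constant term is $\Psi_2\Psi_2^*$, and it has no linear term.

*Third term.* This occurs only for the first and third kinds. We claim that
$$QS^{-1}Q^\sharp\in\mathcal T^{r+1}(\mathcal B^q).\tag{14}$$

- For the first kind, $Q=U_1$, $S=A$ and $q\le\beta-1$. So (14) holds.
- For the third kind with $\beta\ge2$, we have $q\le\beta-2\le\tau+2$. Thus $A,B,M^{-1},S^{-1}\in\mathcal T^q$ and $Q\in\mathcal T^q(Y_q)$. So (14) holds.
- For the third kind with $\beta<2$, we have $Q\in\mathcal T^{\beta-2}(Y_0)$ and $S^{-1}\in\mathcal T^0$. The product lies in $\mathcal T^{2\beta-4}(\mathcal B^0)$, and $2\beta-4\ge r+1$.

In the first two cases, $QS^{-1}Q^\sharp$ tends entrywise to $\Psi_1\Psi_1^*$.

Adding the three terms gives $\kappa^2R\in\mathcal T^{r+2}(\mathcal B^{s(r)})$, with the stated $G_{-2}$ and $G_{-1}$. Taking $r=j$ gives $G_j\in\mathcal B^{s(j)}$. ∎

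## 5. Optimality: proof of Theorem B

It suffices to take $d=1$, because adding decoupled Dirichlet rays does not change the type. Let $h_D=H_0$, and let $h_N=H_0-|\delta_1\rangle\langle\delta_1|$ be the Neumann operator. We may adjoin an extra site $o$ and relabel as in Section 1.1.

### 5.1 The weights

The operators $h_D$, $h_N$, $0\oplus h_D$ and $0\oplus h_N$ realize the four types in order. By (1) and the rank-one resolvent formula,
$$g(\kappa;1,n)=\zeta^n,\qquad g_N(\kappa;1,n):=(h_N+\kappa^2)^{-1}(1,n)=\frac{\zeta^n}{1-\zeta}.$$
For fixed $t>0$, as $n\to\infty$,
$$g(t/n;1,n)\to e^{-t},\qquad\frac{g(t/n;n,n)}n\to\frac{1-e^{-2t}}{2t},\qquad\frac{g_N(t/n;1,n)}n\to\frac{e^{-t}}t .$$

Suppose the relevant resolvent had an $O(\kappa^r)$-expansion in $\mathcal B^s$. These three expressions would then be Laurent polynomials in $t$, with exponents in a fixed finite set, up to errors
$$O(n^{s-r}),\qquad O(n^{2s-r-1}),\qquad O(n^{s-r-1}),$$
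respectively. A finite-dimensional space of functions is closed under pointwise limits, and none of the three limits is a Laurent polynomial. So the errors cannot tend to zero.

Hence $s\ge\max\{r,(r+1)/2\}$ in the Dirichlet cases, and $s\ge r+1$ in the Neumann cases. This proves (ii).

### 5.2 A family of examples

Let $h$ be $h_D$ or $h_N$. Correspondingly, put
$$e_n(\xi)=\sqrt{2/\pi}\,\sin n\xi\qquad\text{or}\qquad e_n(\xi)=\sqrt{2/\pi}\,\cos\big((n-\tfrac12)\xi\big) .$$
The map $u\mapsto\hat u=\sum u(n)e_n$ is unitary onto $L^2(0,\pi)$. It turns $h$ into multiplication by $p^2$, where $p=2\sin(\xi/2)$.

Fix a smooth real function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Let $\gamma>1$ and $\varepsilon\in\{0,1\}$, with $\varepsilon=0$ in the Neumann case. Define $\phi$ by
$$\hat\phi(\xi)=(\varepsilon p+p^\gamma)\chi(p)\sqrt{\cos(\xi/2)} .$$
The $\varepsilon$-term extends to a smooth odd periodic function, so its coefficients decay rapidly. The other term is $\xi^\gamma$ times a smooth cutoff. Its coefficients are $O(n^{-\gamma-1})$: split the integral smoothly at $\xi\sim1/n$ and integrate the outer part by parts. Thus $\phi\in L_\beta$ for all $\beta<\gamma$.

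For real $\mu$, consider on $\mathbb C\delta_o\oplus\ell^2(\mathbb N)$ the operator
$$H=\begin{pmatrix}\mu&-\langle\phi|\\-|\phi\rangle&h\end{pmatrix}.$$
After relabelling, $H-H_0$ has finite rank and range in $L_\beta$. Solving $(H+\kappa^2)u=\delta_o$ gives
$$R(\kappa;o,o)=\frac1{\Lambda(\kappa)},\qquad R(\kappa;1,o)=\frac{\Phi(\kappa)}{\Lambda(\kappa)},\qquad\Lambda=\mu+\kappa^2-F,$$
where
$$F(\kappa)=\int_0^\infty\frac{(\varepsilon p+p^\gamma)^2\chi(p)^2}{p^2+\kappa^2}\,dp,\qquad\Phi(\kappa)=\int_0^\pi\frac{e_1\hat\phi}{p^2+\kappa^2}\,d\xi .$$

The following choices realize the four types.

| type | $h$ | $\varepsilon$ | $\mu$ |
|---|---|---|---|
| regular | $h_D$ | $1$ | $F(0)+1$ |
| first kind | $h_D$ | $1$ | $F(0)$ |
| second kind | $h_D$ | $0$ | $F(0)$ |
| third kind | $h_N$ | $0$ | $F(0)$ |

In the Dirichlet case, any bounded solution is a multiple of $(1,\Gamma_0\phi)$. This vector solves $Hu=0$ exactly when $\mu=\langle\phi,\Gamma_0\phi\rangle=F(0)$. Its limit is $\sum n\phi(n)=\sqrt{\pi/2}\,\hat\phi'(0)=\varepsilon\sqrt{\pi/2}$. This verifies the first three rows.

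In the Neumann case, $(0,\mathbf1)$ is a solution because $\hat\phi(0)=0$. So is $(1,\psi)$, where $\psi(n)=\int_0^\pi e_n\hat\phi\,p^{-2}d\xi$. Since $\hat\phi p^{-2}$ is integrable, $\psi(n)\to0$ by the Riemann–Lebesgue lemma. This verifies the last row.

### 5.3 Non-integer powers

Say that a function *breaks at* $\nu\notin\mathbb Z$ if, as $\kappa\downarrow0$, it equals a Laurent polynomial plus $c\kappa^\nu+o(\kappa^\nu)$ with $c\ne0$. Such a function has no $O(\kappa^r)$-expansion for $r>\nu$. If $\Lambda\sim c'\kappa^k$ with $c'\ne0$ and $k\in\mathbb Z$, and $\Lambda$ breaks at $\nu>k$, then $1/\Lambda$ breaks at $\nu-2k$.

Let $a>0$ be a non-integer, and let $\eta$ be continuous and compactly supported on $[0,\infty)$, with $\eta(0)>0$. Choose the integer $k\ge0$ with $|a-2k|<1$. Insert the identity
$$\frac1{p^2+\kappa^2}=\sum_{j<k}\frac{(-\kappa^2)^j}{p^{2j+2}}+\frac{(-\kappa^2)^k}{p^{2k}(p^2+\kappa^2)}$$
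into the integral below, and substitute $p=\kappa t$ in the last term. Dominated convergence gives
$$\int_0^\infty\frac{p^a\eta(p)}{p^2+\kappa^2}\,dp=\sum_{j<k}(-\kappa^2)^j\int_0^\infty p^{a-2j-2}\eta\,dp+(-1)^kc\,\kappa^{a-1}+o(\kappa^{a-1}),\tag{15}$$
where $c=\eta(0)\int_0^\infty t^{a-2k}(1+t^2)^{-1}dt>0$. So this integral breaks at $a-1$.

To prove (i), choose an irrational $\gamma>\beta$ with $\rho(\gamma)<r$. We show that some entry of $R$ breaks at $\rho(\gamma)$.

*Regular and first kind.* The contribution of $p^2$ to $F$ is
$$\int_0^\infty\chi^2dp-\frac\pi2\kappa+\kappa^2\int_0^\infty\frac{1-\chi^2}{p^2+\kappa^2}\,dp,$$
which is analytic at $0$. By (15), the other two contributions break at $\gamma$ and at $2\gamma-1>\gamma$. So $\Lambda$ breaks at $\gamma$.

In the regular case $\Lambda\to1$, and for the first kind $\Lambda\sim\pi\kappa/2$. Hence $1/\Lambda$ breaks at $\gamma$ and at $\gamma-2$, respectively.

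*Second and third kinds.* Here $\gamma>3/2$. By (15), $\Lambda$ breaks at $2\gamma-1$ and
$$\Lambda\sim\Big(1+\int_0^\infty p^{2\gamma-4}\chi^2dp\Big)\kappa^2 .$$
So $1/\Lambda$ breaks at $2\gamma-5$. This equals $\rho(\gamma)$ for the second kind if $\gamma<3$, and for the third kind if $\gamma<2$.

For larger $\gamma$ we use the other entry. The function $\Phi$ has the form (15), with $a=\gamma+1$ for $h_D$ and $a=\gamma$ for $h_N$. Therefore $\Phi/\Lambda$ breaks at $\gamma-2<2\gamma-5$ for the second kind with $\gamma>3$. It breaks at $\gamma-3<2\gamma-5$ for the third kind with $\gamma>2$. This proves (i).

For (iii), use the last two rows of the table with $1<\gamma<3/2$. Formula (15), with $a=2\gamma$ and $k=1$, gives $\Lambda\sim c\kappa^{2\gamma-1}$ with $c>0$. ∎

## 6. The spectrum: proof of Theorem C

### 6.1 Part (i)

We follow Agmon's argument [12], using only $V\in\mathcal V_1$. Write $z=2-2\cos\xi$ with $0<\operatorname{Re}\xi<\pi$ and $\operatorname{Im}\xi\ge0$. Let $P(z)$ have kernel
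$$\frac{\sin((n\wedge m)\xi)\,e^{i(n\vee m)\xi}}{\sin\xi}\,I_d .$$
For $\operatorname{Im}z>0$ this is $(H_0-z)^{-1}$. The entries are continuous and bounded by $1/|\sin\xi|$, so $P$ is continuous in $\mathcal B^{1/2}$. By Lemma 1, $P(z)V$ is a norm-continuous family of compact operators on $Y_{1/2}$.

Let $\lambda\in(0,4)$, and suppose $u\in Y_{1/2}$ satisfies $(I+P(\lambda)V)u=0$. Put $f=-Vu$. Then $u=P(\lambda)f$ is bounded, so $\|f\|_{L_1}\le\|V\|_1\|u\|_{Y_0}$. Since $\langle f,u\rangle$ is real,
$$0=\operatorname{Im}\langle f,P(\lambda)f\rangle=\frac1{\sin\xi}\Big|\sum_m\sin(m\xi)f(m)\Big|^2 .$$
It follows that
$$u(n)=-\sum_{m>n}\frac{\sin((m-n)\xi)}{\sin\xi}f(m),\qquad|u(x)|\le\frac{\|V\|_1\|u\|_{Y_0}}{|x|\sin\xi}.\tag{16}$$
Thus $u\in\ell^2$ and $Hu=\lambda u$.

Conversely, if $u\in\ell^2$ and $Hu=\lambda u$, then
$$(I+P(\lambda+i\epsilon)V)u=-i\epsilon(H_0-\lambda-i\epsilon)^{-1}u .$$
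The right side tends to $0$ in $\ell^2$ as $\epsilon\downarrow0$, because $H_0$ has no eigenvalues. So the kernel of $I+P(\lambda)V$ is exactly the eigenspace.

By (16), the normalized eigenfunctions with eigenvalues in a compact subset of $(0,4)$ satisfy a common bound $|u(x)|\le C/|x|$. They lie in a compact subset of $\ell^2$, so any orthonormal family of them is finite.

At every other $\lambda\in(0,4)$, the operator $I+P(\lambda)V$ is invertible. The entries of $(H-z)^{-1}=(I+P(z)V)^{-1}P(z)$ are then bounded for $z$ near $\lambda$ with $\operatorname{Im}z>0$. Hence the spectrum is purely absolutely continuous near $\lambda$.

Since $\sigma_{\rm ess}(H)=[0,4]$, the singular spectrum is countable. It follows that $\sigma_{\rm sc}(H)=\emptyset$ and $\sigma_{\rm ac}(H)=[0,4]$. Finite multiplicity at $0$ follows from $\dim\mathcal E<\infty$, and at $4$ by conjugation with $J$.

### 6.2 Part (ii)

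For $\beta\ge3/2$, Theorem A with $r=-2$ applies to every type. It gives
$$|(H-z)^{-1}(x,x)|\le C/|z|\qquad(|z|<\kappa_0^2,\ z\notin[0,\infty)).$$
A normalized eigenfunction $u$ with eigenvalue $\lambda$ forces
$$\operatorname{Im}\,(H-\lambda-i\epsilon)^{-1}(x,x)\ge|u(x)|^2/\epsilon .$$
So there is no eigenvalue with $0<|\lambda|<\kappa_0^2$. The same argument applies at $4$, and (i) completes the proof.

### 6.3 Part (iii)

Replacing $\omega$ by a smaller function, we may assume $\omega(n)\le\log(3+|n|)$. Then the norm
$$\|\phi\|_*=\sum_n(1+|n|)^{3/2}\omega(n)^{-1}|\phi(n)|$$
dominates a multiple of each $L_a$ norm with $a<3/2$. We use the unitary Fourier transform $\ell^2(\mathbb Z)\to L^2(-\pi,\pi)$, under which $-\Delta$ becomes multiplication by $\lambda(\xi)=4\sin^2(\xi/2)$.

**Construction.** Fix a nonzero real $\eta\in C_c^\infty((1,2))$. For $0<\delta<1$, define $\hat\phi_\delta(\xi)=\delta^{3/2}\eta(|\xi|/\delta)$. Then
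$$|\phi_\delta(n)|\le C\delta^{5/2}(1+\delta|n|)^{-4}.$$
So $\sum_n(1+|n|)^{3/2}|\phi_\delta(n)|$ is bounded uniformly in $\delta$, and $\phi_\delta\to0$ pointwise as $\delta\to0$. Since $\omega\to\infty$, it follows that $\|\phi_\delta\|_*\to0$. On the other hand, $\lambda(\xi)\le\xi^2$ gives
$$\int|\hat\phi_\delta|^2\lambda^{-2}d\xi\ge\int_1^2\eta(t)^2t^{-4}dt>0 .$$

We can therefore choose recursively $\delta_k$ and scalar multiples $\varphi_k$ of $\phi_{\delta_k}$, for $k\ge1$, such that, with $\lambda_k=\lambda(\delta_k)$,
$$\int|\hat\varphi_k|^2\lambda^{-2}d\xi=10^k,\qquad\|\varphi_k\|_*\le2^{-k},\qquad\lambda_k\le100^{-k}\lambda_{k-1}\quad(k\ge2).$$
On the support of $\hat\varphi_k$ we have $\lambda_k\le\lambda\le4\lambda_k$. In particular, these supports are disjoint. Put
$$\phi=\sum_k\varphi_k,\qquad c^{-1}=\int|\hat\phi|^2\lambda^{-1}d\xi\le\sum_k4\lambda_k10^k<\infty,\qquad H=-\Delta-c|\phi\rangle\langle\phi| .$$

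**An eigenvalue in each gap.** Let $k\ge2$ and $\mu\in I_k=[5\lambda_k,\lambda_{k-1}/2]$. Then $\hat u=\hat\phi/(\lambda-\mu)$ defines a nonzero $u\in\ell^2$. By the choice of $c$,
$$(H-\mu)u=-c\mu\,\Theta(\mu)\,\phi,\qquad\Theta(\mu)=\sum_j\int\frac{\lambda}{\lambda-\mu}\,\frac{|\hat\varphi_j|^2}{\lambda^2}\,d\xi .$$
The function $\Theta$ is continuous on $I_k$. We show that it changes sign.

At $\mu=5\lambda_k$, the factor $\lambda/(\lambda-\mu)$ is at most $2$ for $j<k$, at most $-1/4$ for $j=k$, and negative for $j>k$. Hence
$$\Theta(5\lambda_k)\le\big(\tfrac29-\tfrac14\big)10^k<0 .$$

At $\mu=\lambda_{k-1}/2$, the factor is at least $1$ for $j<k$. For $j\ge k$, its modulus is at most $16\lambda_j/\lambda_{k-1}\le16\cdot100^{-j}$. Hence
$$\Theta(\lambda_{k-1}/2)\ge10-16\sum_{j\ge2}10^{-j}>0 .$$

So each $I_k$ contains a zero of $\Theta$, which is an eigenvalue of $H$. These eigenvalues lie in $(0,4)$ and converge to $0$. ∎
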